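\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Om}{\Omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\Ln}{\mathcal{L}^N}

\begin{document}

\begin{center}
{\Large\bf Optimal Regularity of the Integrand in Serrin's\\[2pt] Lower Semicontinuity Theorem}\\[.4cm]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Let $\Om\subset\R^N$, $N\ge2$, be open and bounded, and let $f:\Om\times\R^N\to[0,\infty)$ be continuous and convex in its second variable. We determine how regular $f$ must be in $x$ to guarantee that
\[ F[u]=\int_\Om f(x,\nabla u)\,dx \]
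is lower semicontinuous on $W^{1,1}$ under $L^1$ convergence. No modulus of continuity weaker than the Lipschitz one suffices, so there is no critical H\"older exponent below $1$ in any dimension $N\ge 2$. Regularity in the Besov space $B^s_{p,q}$ suffices exactly when $s>1$, or $s=1$ and $q\le\min\{p,2\}$. In all other cases we construct a quadratic integrand of the given regularity, of rank $N-1$ at every point, whose relaxed functional vanishes identically.

\medskip
\noindent\textit{Mathematics Subject Classification (2020):} 49J45, 46E35\\
\textit{Keywords: Serrin's theorem, lower semicontinuity, relaxation, Besov spaces.}
\end{abstract}

\section{Introduction}

An energy which is not coercive gives no control on the gradients of a minimizing sequence, and its lower semicontinuity has to be studied under convergence of the functions alone. The basic result is due to Serrin \cite{S61}. He proved that if $f(x,u,\xi)$ is nonnegative, continuous and convex in $\xi$, then $\int f(x,u,\nabla u)\,dx$ is lower semicontinuous under $L^1_{loc}$ convergence in each of three cases: $f\to\infty$ as $|\xi|\to\infty$; $f$ is strictly convex in $\xi$; or the derivatives $f_x$, $f_\xi$, $f_{\xi x}$ exist and are continuous. An example of Aronszajn (see \cite{P41}), and its adaptation by Dal Maso \cite{DM80} to integrands $f(x,\xi)$, show that some additional hypothesis is needed.

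Serrin's hypotheses have since been weakened considerably. Gori and Maggi \cite{GMa05} replaced the first two by the requirement that $f(x,u,\cdot)$ not be constant on any line. Gori and Marcellini \cite{GM02} replaced the third by local Lipschitz continuity in $x$, and Gori, Maggi and Marcellini \cite{GMM03} by $W^{1,1}$ regularity in $x$. Further sufficient conditions are given in \cite{FL00}, \cite{DL04}, \cite{DFV05}.

Gori and Marcellini also raised the problem of whether H\"older continuity in $x$, with an exponent close enough to $1$, is sufficient. For integrands which depend on $u$, a one-dimensional example in \cite{GMM03} shows that it is not. The dependence on $u$ is essential there, because for $N=1$ continuity alone suffices for integrands $f(x,\xi)$. In the counterexamples of the form $f(x,\xi)$ known to us (see \cite{GM02}, \cite{GMM03}), the H\"older exponent approaches $1$ only as the dimension grows. To our knowledge, the problem for these integrands has remained open in each fixed dimension $N\ge2$.

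We solve this problem, and we locate the threshold among all moduli of continuity and all Besov spaces. Given a nonempty bounded open set $\Om\subset\R^N$ and a continuous $f:\Om\times\R^N\to[0,\infty)$, convex in $\xi$, let
\[ F[u]:=\int_\Om f(x,\nabla u)\,dx,\qquad u\in W^{1,1}(\Om), \]
and define its relaxation on $L^1(\Om)$ by
\[ \cF[u]:=\inf\Big\{\liminf_{n\to\infty}F[u_n]:\ u_n\in W^{1,1}(\Om),\ u_n\to u\text{ in }L^1(\Om)\Big\}. \]
Let $N\ge2$, and let $\cE$ be either the space $C^\omega$ of bounded functions with modulus of continuity $\omega$, or a Besov space $B^s_{p,q}$. Theorem \ref{main} states that
\[ \cF=F\text{ on }W^{1,1}(\Om)\text{ for all $f$ of class $\cE$ in $x$}
\quad\Longleftrightarrow\quad \cE\hookrightarrow W^{1,1}_{loc}. \]
The implication from right to left is contained in \cite{GMM03}; our contribution is the converse. It shows, for instance, that Serrin's theorem fails in the plane for the modulus $r\log\log(1/r)$ and for the Zygmund class. It also fails for $B^1_{\infty,q}$ with any $q>2$, although it holds for $B^1_{\infty,2}$.

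The failure is complete. Whenever $\cE$ does not embed in $W^{1,1}_{loc}$, we find a continuous field $b=(b_1,\dots,b_{N-1})$, locally in $\cE$, such that
\[ F[u]=\int_\Om\sum_{i=1}^{N-1}\big(\partial_iu+b_i(x)\,\partial_Nu\big)^2dx
\qquad\text{has}\qquad \cF\equiv0 . \]
This integrand is degenerate in only one direction at each point. As a consequence, the geometric condition of \cite{GMa05} is optimal as well (Corollaries \ref{geometric} and \ref{degenerate}).

The field $b$ is a limit of slopes of smooth foliations. At each stage, about half of the leaves are pressed together while the others spread out, and the two families exchange roles rapidly. A uniformly small function can then increase along each leaf while it is spread out, and decrease while it is compressed, where the Lebesgue measure hardly sees it. This is the phenomenon behind Katok's foliation without the Fubini property \cite{M97}. To reach the borderline Besov spaces we distribute the compression over many scales, using the random walk idea which underlies Kahane's construction \cite{K69} of singular functions in the Zygmund class. The result can also be phrased as the non-closability of a first order operator; closability with respect to general measures is studied by Alberti, Bate and Marchese \cite{ABM25}.

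Section 2 fixes the notation and gives short proofs of the known sufficient conditions in the form needed here. Section 3 contains the construction of $b$ and the resulting density theorem, Theorem \ref{density}. In Section 4 we compute the relaxed functional and prove Theorem \ref{main}.

\section{Preliminaries}

We write $x=(x',x_N)\in\R^{N-1}\times\R$ and $Q:=(0,1)^N$. A function is called \emph{periodic} if it has period $1$ in each variable. We say that $F$ is \emph{lower semicontinuous} if $\cF=F$ on $W^{1,1}(\Om)$.

A \emph{modulus} is a continuous, concave, nondecreasing function $\omega:[0,\infty)\to[0,\infty)$ which vanishes exactly at $0$. The space $C^\omega=C^\omega(\R^N)$ has the norm $\|v\|_\infty+[v]_\omega$, where
\[ [v]_\omega:=\sup_{x\ne y}\frac{|v(x)-v(y)|}{\omega(|x-y|)} . \]
The quotient $\omega(r)/r$ is nonincreasing. Hence either it is bounded, and $C^\omega$ consists of Lipschitz functions, or
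\begin{equation}\label{nonlip}
\lim_{r\to0^+}\frac{\omega(r)}{r}=\infty .
\end{equation}

For $s>0$ and $1\le p,q\le\infty$, let $B^s_{p,q}=B^s_{p,q}(\R^N)$ be the Besov space. Set $\Delta^2_hv(x):=v(x+h)-2v(x)+v(x-h)$. We use three standard facts; see \cite{T83} for the first two and \cite{ST95} for the third.
\begin{itemize}
\item[(B1)] An equivalent norm on $B^1_{p,q}$ is
\[ \|v\|_{L^p(\R^N)}+\Big\|\frac1r\sup_{|h|\le r}\|\Delta^2_hv\|_{L^p(\R^N)}\Big\|_{L^q((0,1),dr/r)} . \]
\item[(B2)] If $s<1$, then $B^1_{p,\infty}\hookrightarrow B^s_{p,q}$.
\item[(B3)] If $s>1$, or if $s=1$ and $q\le\min\{p,2\}$, then $B^s_{p,q}\hookrightarrow W^{1,1}_{loc}(\R^N)$.
\end{itemize}

Let $\cE$ be one of the spaces $C^\omega$, $B^s_{p,q}$. The hypotheses on the integrand are the following.
\begin{itemize}
\item[(H1)] Convexity: $f:\Om\times\R^N\to[0,\infty)$ is continuous, and $f(x,\cdot)$ is convex for every $x\in\Om$.
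\item[(H2)] Regularity in $x$: $\sup_{|\xi|\le R}\|\chi f(\cdot,\xi)\|_{\cE}<\infty$ for all $\chi\in C_c^\infty(\Om)$ and $R>0$.
\end{itemize}

The two results below are known, and they hold for every $N\ge1$. We prove them so that both halves of Theorem \ref{main} can be checked here. The first uses truncation together with the localization step of the blow-up method of Fonseca and M\"uller \cite{FM92}; compare \cite{GMM03}, \cite{DL04}.

\begin{lem}\label{affine}
Let $f$ satisfy (H1). For $j\in\mathbb N$, let $U_j\subset\Om$ be open, let $a_j\in (W^{1,1}_{loc}\cap L^\infty_{loc})(U_j;\R^N)$ and let $\beta_j\in L^\infty_{loc}(U_j)$. Suppose that for almost every $x\in\Om$,
\[ f(x,\xi)=\sup\{a_j(x)\cdot\xi+\beta_j(x):\ j\text{ such that }x\in U_j\}\quad\text{for all }\xi\in\R^N. \]
Then $F$ is lower semicontinuous.
\end{lem}

\begin{proof}
Let $u_n,u\in W^{1,1}(\Om)$ with $u_n\to u$ in $L^1$ and $\liminf F[u_n]<\infty$. Passing to a subsequence, we may assume that the lower limit is a limit, that $u_n\to u$ almost everywhere, and that $f(x,\nabla u_n)\Ln$ converges weakly-$*$ in $\Om$ to a Radon measure $\mu\ge0$. Set
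\[ E_n:=\{|u_n-u|<1\},\qquad v_n:=\max\{-1,\min\{1,u_n-u\}\}. \]
For nonnegative $\varphi\in C_c^\infty(U_j)$, the inequality $f\ge0$ gives
\begin{align*}
\int_\Om\varphi f(x,\nabla u_n)\,dx&\ge\int_{E_n}\varphi\,(a_j\cdot\nabla u_n+\beta_j)\,dx\\
&=\int_{E_n}\varphi\,(a_j\cdot\nabla u+\beta_j)\,dx-\int_\Om v_n\operatorname{div}(\varphi a_j)\,dx .
\end{align*}
By dominated convergence, $\int\varphi\,d\mu\ge\int\varphi\,(a_j\cdot\nabla u+\beta_j)\,dx$. Therefore $\frac{d\mu}{d\Ln}\ge a_j\cdot\nabla u+\beta_j$ almost everywhere in $U_j$. Taking the supremum over $j$ and integrating, we obtain $F[u]\le\mu(\Om)\le\lim F[u_n]$.
\end{proof}

Parts (a) and (b) of the next theorem are essentially the results of \cite{GMM03} and \cite{GMa05}, respectively, for continuous integrands independent of $u$.

\begin{thm}\label{sufficient}
Let $f$ satisfy (H1). Then $F$ is lower semicontinuous in each of the following cases:
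\begin{itemize}
\item[(a)] $f$ satisfies (H2) and $\cE\hookrightarrow W^{1,1}_{loc}(\R^N)$;
\item[(b)] for almost every $x\in\Om$, either $f(x,\cdot)$ is constant, or there is no line on which it is constant.
\end{itemize}
\end{thm}

\begin{proof}
(a) We use De Giorgi's approximation \cite{DG69}. For $\alpha\in C_c^\infty(\R^N)$ with $\alpha\ge0$ and $\int\alpha=1$, convexity gives
\begin{equation}\label{degiorgi}
f(x,\xi)\ge\int_{\R^N}\big[f(x,\eta)+\nabla_\xi f(x,\eta)\cdot(\xi-\eta)\big]\alpha(\eta)\,d\eta=a(x)\cdot\xi+\beta(x),
\end{equation}
where, after an integration by parts,
\[ a(x)=-\int f(x,\eta)\nabla\alpha(\eta)\,d\eta,\qquad
\beta(x)=\int f(x,\eta)\big[(N+1)\alpha(\eta)+\eta\cdot\nabla\alpha(\eta)\big]d\eta . \]
Both functions are continuous. For $\chi\in C_c^\infty(\Om)$, the map $\eta\mapsto\chi f(\cdot,\eta)$ is locally bounded with values in the separable space $W^{1,1}(\Om)$. It is continuous in the sense of distributions, and hence locally Bochner integrable. Thus $a\in W^{1,1}_{loc}(\Om;\R^N)$.

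The right side of \eqref{degiorgi} tends to $f(x,\xi)$ as the support of $\alpha$ shrinks to $\xi$. So Lemma \ref{affine} applies, with $\alpha$ ranging over the mollifiers with rational centers and radii.

(b) For $P\in\mathbb Q^N$, define
\[ U_P:=\Big\{x\in\Om:\lim_{|\xi|\to\infty}\big(f(x,\xi)-P\cdot\xi\big)=\infty\Big\},\qquad
\beta_P(x):=\inf_\xi\big(f(x,\xi)-P\cdot\xi\big). \]
If $x_0\in U_P$, there is $R>0$ such that $f(x,\xi)-P\cdot\xi>f(x,0)$ for $|\xi|=R$ and all $x$ near $x_0$. By convexity, these $x$ lie in $U_P$, and the infimum is attained in $\{|\xi|\le R\}$. Hence $U_P$ is open and $\beta_P$ is continuous on it.

Suppose that $g:=f(x,\cdot)$ is not constant on any line. The domain $D$ of the convex conjugate $g^*$ contains $0$, since $g\ge0$. It lies in no hyperplane through $0$, since otherwise $g=g^{**}$ would be constant in the normal direction. Thus $D$ has interior points. The function $g^*$ is continuous in the interior of $D$, and the supremum defining $g^{**}$ may be restricted to that interior. Moreover, $x\in U_P$ for every rational interior point $P$ of $D$. It follows that
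\[ f(x,\xi)=\sup\{P\cdot\xi+\beta_P(x):\ P\in\mathbb Q^N,\ x\in U_P\}. \]
To cover the points where $f(x,\cdot)$ is constant, we add the minorant with $U=\Om$, $a=0$ and $\beta(x)=\inf_\xi f(x,\xi)$. Lemma \ref{affine} now applies.
\end{proof}

Condition (b) always holds when $N=1$. From now on $N\ge2$.

\section{Density Result}

For a continuous field $b:\R^N\to\R^{N-1}$, we define
\[ X_bu:=\nabla_{x'}u+b\,\partial_Nu . \]
Throughout this section we fix a modulus $\omega$ satisfying \eqref{nonlip}, and exponents $1\le p,q\le\infty$ with
\begin{equation}\label{range}
q>\min\{p,2\}.
\end{equation}
For a continuous periodic function $v$ on $\R^N$, set
\[ |v|_{p,q}:=\Big\|\frac1r\sup_{|h|\le r}\|\Delta_h^2v\|_{L^p(Q)}\Big\|_{L^q((0,1),dr/r)},\qquad
\|v\|_*:=\|v\|_\infty+[v]_\omega+|v|_{p,q}. \]
Our aim is to find $b$ with $\|b\|_*<\infty$ for which $u$ and $X_bu$ can be approximated independently of each other.

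We start with a profile of one variable whose slope is mostly close to $\pm1$, but which is nevertheless small in the Besov sense. As in \cite{D85}, we measure smoothness by local affine approximation. For a continuous periodic $c:\R\to\R$, let
\[ o_c(z,r):=\inf_{\ell\text{ affine}}\ \sup_{|y-z|\le r}|c(y)-\ell(y)|,\qquad
[c]_{p,q}:=\Big\|\frac1r\|o_c(\cdot,r)\|_{L^p(0,1)}\Big\|_{L^q((0,\infty),dr/r)} . \]
The quantity $o_c(z,r)$ is subadditive in $c$ and nondecreasing in $r$. Write $m(r):=\min\{r,1/r\}$. Comparing $c$ with $0$ and with its tangent line, we see that
\begin{equation}\label{onescale}
\|c\|_\infty\le\frac a\lambda\ \text{ and }\ \|c''\|_\infty\le a\lambda
\quad\Longrightarrow\quad \frac{o_c(z,r)}r\le a\,m(\lambda r).
\end{equation}
If $\lambda_{k+1}\ge2\lambda_k>0$, then $\sum_{k=1}^Km(\lambda_kr)$ is at most $4$, and its integral with respect to $dr/r$ is $2K$. Therefore
\begin{equation}\label{lacunary}
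\Big\|\sum_{k=1}^Km(\lambda_kr)\Big\|_{L^q((0,\infty),dr/r)}\le4K^{1/q}.
\end{equation}

For each $\delta\in(0,1)$ we fix a smooth periodic function $\gamma_\delta$, vanishing near the integers, such that
\begin{equation}\label{gamma}
|\gamma_\delta|\le1,\qquad|\gamma_\delta'|\le1,\qquad\int_0^1(\gamma_\delta')^2\,dz\ge1-\delta .
\end{equation}
For example, take $\gamma_\delta(0)=0$ and $\gamma_\delta'(z)=\psi(z)-\psi(z-\frac12)$ on $[0,1]$, where $\psi\in C_c^\infty((0,\frac12);[0,1])$ and $\int\psi^2\ge\frac{1-\delta}2$.

\begin{lem}\label{profile}
For all $\delta,\kappa\in(0,1)$ there is a smooth periodic $c:\R\to\R$ such that
\[ |c'|\le1,\qquad\int_0^1(c')^2\,dz\ge1-\delta,\qquad\|c\|_\infty+[c]_{p,q}\le\kappa . \]
\end{lem}

\begin{proof}
By \eqref{range}, either $q>p$ or $q>2$. In this proof $C$ denotes constants which depend only on $\delta$.

\underline{Step 1}: Suppose that $q>p$. We place different frequencies on disjoint intervals. For $K\in\mathbb N$ and $k=1,\dots,K$, let $I_k:=[\frac{k-1}K,\frac kK]$ and $\lambda_k:=2^kK^2$. Let $c_k$ be the periodic function equal to $\lambda_k^{-1}\gamma_\delta(\lambda_kz)$ on $I_k$ and to $0$ on $[0,1]\setminus I_k$. It is smooth, because $\lambda_k/K$ is an integer. The sum $c:=\sum_kc_k$ has the first two required properties by \eqref{gamma}, and $\|c\|_\infty\le K^{-2}$.

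If $r\le1/K$, then $o_{c_k}(\cdot,r)$ vanishes outside a subset of $(0,1)$ of measure at most $3/K$. By \eqref{onescale},
\[ \frac1r\|o_c(\cdot,r)\|_{L^p(0,1)}\le CK^{-1/p}\sum_{k=1}^Km(\lambda_kr). \]
If $r>1/K$, we use $o_c\le K^{-2}$. In view of \eqref{lacunary}, these bounds give
\[ [c]_{p,q}\le CK^{\frac1q-\frac1p}+K^{-1}, \]
and it suffices to take $K$ large.

\underline{Step 2}: Suppose that $q>2$. Now we superpose the frequencies. Let $Y$ be a centered Gaussian variable of variance $\frac12$, and choose $L=L(\delta)$ so that $\tanh^2(LY)$ has expectation greater than $1-\delta$. Define
\[ G(\theta_1,\dots,\theta_K):=\tanh\Big(\frac L{\sqrt K}\sum_{k=1}^K\sin2\pi\theta_k\Big). \]
This function is odd and periodic, so it has mean zero. By the central limit theorem,
\begin{equation}\label{clt}
\int_{(0,1)^K}G^2\,d\theta>1-\delta\quad\text{for all sufficiently large }K.
\end{equation}
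Let $G_k(\theta_1,\dots,\theta_k)$ be the average of $G$ over $\theta_{k+1},\dots,\theta_K$, so that $G_0=0$ and $G_K=G$. The difference $G_k-G_{k-1}$ has mean zero in $\theta_k$. Hence
\[ P_k(\theta_1,\dots,\theta_k):=\int_0^{\theta_k}(G_k-G_{k-1})(\theta_1,\dots,\theta_{k-1},y)\,dy \]
is smooth and periodic. With $a:=2\pi L/\sqrt K$, we have $|\partial_k^2P_k|=|\partial_kG_k|\le a$. It follows that $|\partial_kP_k|\le a$ and $|P_k|\le a$.

For an integer $\Lambda\ge2$, set
\[ \lambda_k:=\Lambda^k,\qquad c_k(z):=\frac1{\lambda_k}P_k(\lambda_1z,\dots,\lambda_kz),\qquad\hat c:=\sum_{k=1}^Kc_k . \]
With $K$ fixed and $\Lambda\to\infty$, the chain rule gives, uniformly in $z$,
\begin{equation}\label{chain}
\hat c\,'(z)=G(\lambda_1z,\dots,\lambda_Kz)+O(\Lambda^{-1}),\qquad|c_k''(z)|\le\lambda_k\big(a+O(\Lambda^{-1})\big).
\end{equation}
Moreover, every continuous periodic function $\varphi$ on $\R^K$ satisfies
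\[ \lim_{\Lambda\to\infty}\int_0^1\varphi(\Lambda z,\dots,\Lambda^Kz)\,dz=\int_{(0,1)^K}\varphi\,d\theta . \]
Indeed, this holds for trigonometric polynomials, because $\sum_kn_k\Lambda^k\ne0$ for large $\Lambda$ whenever $n\in\mathbb Z^K\setminus\{0\}$. The general case follows by uniform approximation.

Apply this to $\varphi=G^2$. By \eqref{clt} and \eqref{chain}, the function $c:=\hat c/\max\{1,\|\hat c\,'\|_\infty\}$ has the first two required properties when $\Lambda$ is large. For large $\Lambda$ we also have $\|c_k\|_\infty\le a/\lambda_k$ and $\|c_k''\|_\infty\le2a\lambda_k$. So \eqref{onescale} and \eqref{lacunary} yield
\[ \|c\|_\infty+[c]_{p,q}\le a+8aK^{1/q}\le CK^{\frac1q-\frac12}. \]
We conclude by choosing first $K$ and then $\Lambda$ sufficiently large.
\end{proof}

The profile will be evaluated in a variable which itself depends on $c$. This change of variable only shears the graph of $c$, and a shear maps lines to lines. For this reason it preserves the smallness obtained above.

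\begin{lem}\label{shear}
Let $A,Z\in C^\infty(\R^N)$ be such that $A$ and $Z-x_N$ are periodic and $\partial_NZ>0$. Let $i\le N-1$, and let $\tau\in C^\infty(\R)$ be periodic with $\|\tau\|_\infty<1$. Given a smooth periodic $c$ with $|c'|\le1$ and $\|c\|_\infty+[c]_{p,q}\le\kappa$, where $0<\kappa<1$, define $\zeta:\R^N\to\R$ by
\begin{equation}\label{zeta}
\zeta(x)+\tau(x_i)\,c(\zeta(x))=Z(x).
\end{equation}
Then $v:=A\cdot(c\circ\zeta)$ is smooth and periodic, and
\[ \|v\|_*\le C\Big(\sqrt\kappa+\frac\kappa{\omega(\kappa)}\Big), \]
where $C$ does not depend on $c$ or $\kappa$.
\end{lem}

\begin{proof}
Since $1-\|\tau\|_\infty\le1+\tau c'\le2$, equation \eqref{zeta} has a unique solution. This solution is smooth, $\zeta-x_N$ is periodic, and
\[ \nabla\zeta=\frac{\nabla Z-\tau'(x_i)\,c(\zeta)\,e_i}{1+\tau(x_i)\,c'(\zeta)} . \]
As $i\ne N$, there is $L\ge1$, independent of $c$, such that
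\begin{equation}\label{bilip}
|\nabla\zeta|\le L,\qquad\partial_N\zeta\ge1/L .
\end{equation}
In particular $\|v\|_\infty\le C\kappa$ and $\|\nabla v\|_\infty\le C$. Both $\omega(r)$ and $r/\omega(r)$ are nondecreasing, so
\[ [v]_\omega\le C\sup_{r>0}\frac{\min\{r,\kappa\}}{\omega(r)}=\frac{C\kappa}{\omega(\kappa)} . \]

It remains to estimate $|v|_{p,q}$. Fix $x_0\in\R^N$ and $r\in(0,1)$, and let $B$ be the closed ball of center $x_0$ and radius $r$. By \eqref{bilip}, $\zeta$ maps $B$ into $I:=[\zeta(x_0)-Lr,\zeta(x_0)+Lr]$. Let $\ell$ be the affine function which agrees with $c$ at the endpoints of $I$. Its slope $\ell'$ lies in $[-1,1]$, and on $I$ we have
\[ |\ell|\le1,\qquad|c-\ell|\le2\,o_c(\zeta(x_0),Lr). \]
Set $E:=(c-\ell)\circ\zeta$. By \eqref{zeta}, $c(\zeta)=\ell(Z)-\ell'\,\tau(x_i)\,c(\zeta)+E$. Solving for $c(\zeta)$, we obtain
\[ v=\frac{A\,\ell(Z)}{1+\ell'\tau(x_i)}+\frac{A\,E}{1+\ell'\tau(x_i)} . \]
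The denominator is at least $1-\|\tau\|_\infty$, and $|\ell(Z)|\le|\ell(\zeta)|+|Z-\zeta|\le2$ on $B$. Hence the second derivatives of the first term are bounded on $B$ by a constant independent of $c$, $x_0$ and $r$. The second term is bounded on $B$ by $C\,o_c(\zeta(x_0),Lr)$. Therefore
\[ |\Delta_h^2v(x_0)|\le C\big(r^2+o_c(\zeta(x_0),Lr)\big)\qquad\text{for }|h|\le r. \]

For fixed $x'$, the map $x_N\mapsto\zeta(x',x_N)$ takes $(0,1)$ onto an interval of length $1$. By \eqref{bilip}, it follows that $\|\varphi\circ\zeta\|_{L^p(Q)}\le L\|\varphi\|_{L^p(0,1)}$ for periodic $\varphi$. Using also $|\Delta_h^2v|\le C\kappa$, we find
\[ \frac1r\sup_{|h|\le r}\|\Delta_h^2v\|_{L^p(Q)}\le C\min\Big\{r,\frac\kappa r\Big\}+\frac Cr\|o_c(\cdot,Lr)\|_{L^p(0,1)} . \]
Taking the norm in $L^q(dr/r)$ gives $|v|_{p,q}\le C\sqrt\kappa+CL\,[c]_{p,q}\le C\sqrt\kappa$.
\end{proof}

\begin{df}
A field $b:\R^N\to\R^{N-1}$ is a \emph{smooth slope field} if there is a smooth function $H:\R^{N-1}\times\R\to\R$ such that $H(t,z)-z$ is periodic, $\partial_zH>0$, and
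\[ b\big(t,H(t,z)\big)=\nabla_tH(t,z). \]
\end{df}

In this situation the graphs of the functions $H(\cdot,z)$ foliate $\R^N$, and $b$ is smooth and periodic. For every smooth $w$,
\begin{equation}\label{leaf}
(X_bw)\big(t,H(t,z)\big)=\nabla_t\big[w(t,H(t,z))\big].
\end{equation}
From here on, $e_1,\dots,e_{N-1}$ denotes the standard basis of $\R^{N-1}$.

\begin{lem}\label{step}
Let $b$ be a smooth slope field, let $i\le N-1$ and let $\eps>0$. There are a smooth slope field $\tilde b$ and a smooth periodic function $w$ such that
\[ \|\tilde b-b\|_*\le\eps,\qquad\|w\|_\infty\le\eps,\qquad|X_{\tilde b}w|\le1,\qquad\int_Q|X_{\tilde b}w-e_i|\,dx\le\eps . \]
\end{lem}

\begin{proof}
Let $H$ be associated with $b$, and define $Z$ by $H(x',Z(x))=x_N$. Choose $\delta\in(0,1)$ with $4\delta\|\partial_zH\|_\infty\le\eps$ and an integer $k\ge1/\eps$. Set
\[ T(y):=\frac{1-\delta}k\,\gamma_\delta(ky),\qquad\tau:=T' . \]
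By \eqref{gamma}, we have $\|T\|_\infty\le\eps$, $\|\tau\|_\infty<1$ and $\int_0^1\tau^2\ge(1-\delta)^3$. Let $c$ be given by Lemma \ref{profile} for this $\delta$ and for a number $\kappa$ to be chosen. Define
\[ \tilde H(t,z):=H\big(t,z+\tau(t_i)c(z)\big). \]
Then $\tilde H(t,z)-z$ is periodic, and
\begin{equation}\label{jacobian}
0<\partial_z\tilde H(t,z)\le\|\partial_zH\|_\infty\big(1+\tau(t_i)c'(z)\big).
\end{equation}
Let $\tilde b$ be the smooth slope field associated with $\tilde H$.

The solution $z$ of $\tilde H(x',z)=x_N$ is the function $\zeta(x)$ in \eqref{zeta}. Differentiating $\tilde H$ in $t$, we get
\[ \tilde b(x)-b(x)=A(x)\,c(\zeta(x))\,e_i,\qquad A(x):=\tau'(x_i)\,\partial_zH(x',Z(x)). \]
None of $A$, $Z$, $\tau$ depends on $\kappa$. By Lemma \ref{shear} and \eqref{nonlip}, we may therefore choose $\kappa$ so small that $\|\tilde b-b\|_*\le\eps$.

Now set
\[ w(x):=T(x_i)\,c'(\zeta(x)). \]
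Then $\|w\|_\infty\le\eps$ and $w(t,\tilde H(t,z))=T(t_i)c'(z)$. By \eqref{leaf},
\[ (X_{\tilde b}w)\big(t,\tilde H(t,z)\big)=\tau(t_i)\,c'(z)\,e_i , \]
so $|X_{\tilde b}w|\le1$. Finally, we substitute $x=(t,\tilde H(t,z))$. Periodicity and \eqref{jacobian} give
\begin{align*}
\int_Q|X_{\tilde b}w-e_i|\,dx&\le\|\partial_zH\|_\infty\int_Q\big(1-\tau(t_i)c'(z)\big)\big(1+\tau(t_i)c'(z)\big)\,dt\,dz\\
&=\|\partial_zH\|_\infty\Big(1-\int_0^1\tau^2\int_0^1(c')^2\Big)\\
&\le\|\partial_zH\|_\infty\big(1-(1-\delta)^4\big)\le\eps .\qedhere
\end{align*}
\end{proof}

Iterating this lemma yields the density theorem.

\begin{thm}\label{density}
Assume \eqref{nonlip} and \eqref{range}, and let $\eps\in(0,1)$. There is a periodic field $b:\R^N\to\R^{N-1}$ with $\|b\|_*\le\eps$ which has the following property. For every bounded open $\Om\subset\R^N$, every $u\in C^\infty(\R^N)$ and every $V\in L^\infty(\Om;\R^{N-1})$, there are $u_n\in u+C_c^\infty(\Om)$ such that
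\[ u_n\to u\text{ uniformly},\qquad\sup_n\|X_bu_n\|_{L^\infty(\Om)}<\infty,\qquad X_bu_n\to V\text{ in }L^1(\Om;\R^{N-1}). \]
\end{thm}

\begin{proof}
\underline{Step 1: Construction of $b$}. Let $\{i_n\}$ take each of the values $1,\dots,N-1$ infinitely often. Start from the smooth slope field $b^0:=0$ and from $w_0:=0$. Given $b^{n-1}$ and $w_0,\dots,w_{n-1}$, apply Lemma \ref{step} to $b^{n-1}$, with index $i_n$ and tolerance
\[ \eps_n:=\frac{2^{-n}\eps}{1+\max_{k<n}\|\partial_Nw_k\|_\infty} . \]
Call the results $b^n$ and $w_n$. The fields $b^n$ converge uniformly to a periodic field $b$, and $\|b\|_*\le\sum_n\eps_n\le\eps$. Moreover,
\[ |X_bw_n-X_{b^n}w_n|\le\|\partial_Nw_n\|_\infty\sum_{k>n}\eps_k\le2^{-n}. \]
For each $i\le N-1$, keep only the indices with $i_n=i$. This gives smooth periodic functions $w^i_n$ with
\begin{equation}\label{correctors}
\|w_n^i\|_\infty\to0,\qquad|X_bw_n^i|\le2,\qquad X_bw_n^i\to e_i\text{ in }L^1_{loc}(\R^N).
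\end{equation}

\underline{Step 2: Approximation}. Let $W:=V-X_bu$, which is bounded on $\Om$. Choose $\varphi^k\in C_c^\infty(\Om;\R^{N-1})$ with $|\varphi^k|\le\|W\|_{L^\infty(\Om)}$ and $\varphi^k\to W$ in $L^1(\Om)$. The functions $u_{k,n}:=u+\sum_i\varphi_i^kw_n^i$ satisfy
\[ X_bu_{k,n}=X_bu+\sum_{i=1}^{N-1}\varphi_i^k\,X_bw_n^i+\sum_{i=1}^{N-1}w_n^i\,X_b\varphi_i^k . \]
The first sum is bounded independently of $k$ and $n$. Fix $k$ and let $n\to\infty$. By \eqref{correctors}, the first sum tends to $\varphi^k$ in $L^1(\Om)$, while the second sum and $u_{k,n}-u$ tend to $0$ uniformly. Hence a diagonal sequence $u_{k,n(k)}$ has the required properties.
\end{proof}

\begin{rem}
Let $b$ be as in Theorem \ref{density}. Suppose that $\sigma\in L^1(\Om;\R^N)$ satisfies $\sigma_N=b\cdot\sigma'$ and that $\operatorname{div}\sigma$ is a finite measure. Then $\sigma=0$. Indeed, the sequence associated with $u=0$ and any bounded $V$ gives
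\[ \int_\Om\sigma'\cdot V\,dx=\lim_{n\to\infty}\int_\Om\sigma\cdot\nabla u_n\,dx=-\lim_{n\to\infty}\int_\Om u_n\,d(\operatorname{div}\sigma)=0 . \]
Thus, for an integrand which depends on $\nabla u$ only through $X_bu$, every affine minorant allowed in Lemma \ref{affine} has slope zero.
\end{rem}

\section{Main Result}

Recall that $N\ge2$ and that $\Om\subset\R^N$ is nonempty, open and bounded.

\begin{thm}\label{main}
Let $\cE=C^\omega$ for a modulus $\omega$, or let $\cE=B^s_{p,q}$ with $s>0$ and $1\le p,q\le\infty$. The following are equivalent:
\begin{itemize}
\item[(i)] $F$ is lower semicontinuous for every $f$ satisfying (H1) and (H2);
\item[(ii)] $\cE\hookrightarrow W^{1,1}_{loc}(\R^N)$;
\item[(iii)] in the first case, $\omega(r)/r$ is bounded; in the second case, either $s>1$, or $s=1$ and $q\le\min\{p,2\}$.
\end{itemize}
If these conditions fail, there is a continuous field $b:\R^N\to\R^{N-1}$ such that the integrands
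\begin{equation}\label{examples}
f(x,\xi)=|\xi'+\xi_Nb(x)|^2\qquad\text{and}\qquad f(x,\xi)=\sqrt{1+|\xi'+\xi_Nb(x)|^2}-1
\end{equation}
satisfy (H1) and (H2), and for both of them $\cF[u]=0$ for every $u\in L^1(\Om)$.
\end{thm}

The proof has two parts. We first compute the relaxation of any functional of $X_bu$, and then verify (H2).

\begin{thm}\label{relaxation}
Let $b$ be given by Theorem \ref{density}. Let $g:\overline\Om\times\R^{N-1}\to[0,\infty)$ be continuous, and let $F[u]:=\int_\Om g(x,X_bu)\,dx$. Then
\[ \cF[u]=\int_\Om\inf_{\eta\in\R^{N-1}}g(x,\eta)\,dx\qquad\text{for every }u\in L^1(\Om). \]
\end{thm}

\begin{proof}
Only the upper bound needs proof. Let $\{\eta_j\}$ be dense in $\R^{N-1}$. For $J\in\mathbb N$, let $V_J(x)$ be the first of $\eta_1,\dots,\eta_J$ at which $\min_{j\le J}g(x,\eta_j)$ is attained. This is a bounded Borel function. For $u\in C^\infty(\R^N)$, apply Theorem \ref{density} with $V=V_J$. The functions $X_bu_n$ are uniformly bounded and converge to $V_J$ in measure, so
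\[ \cF[u]\le\lim_{n\to\infty}\int_\Om g(x,X_bu_n)\,dx=\int_\Om\min_{j\le J}g(x,\eta_j)\,dx . \]
Letting $J\to\infty$ and using dominated convergence, we obtain the upper bound for smooth $u$. It extends to all of $L^1(\Om)$, because smooth functions are dense and $\cF$ is lower semicontinuous in $L^1(\Om)$.
\end{proof}

\begin{lem}\label{composition}
Suppose that condition (iii) of Theorem \ref{main} fails, and let $\eps\in(0,1)$. There is a continuous periodic field $b$ with $\|b\|_\infty\le\eps$ which has the approximation property of Theorem \ref{density} and satisfies
\[ \|\chi\cdot(\Gamma\circ b)\|_\cE\le C\,\|\Gamma\|_{C^2(\{|\eta|\le1\})} \]
for all $\chi\in C_c^\infty(\R^N)$ and $\Gamma\in C^2(\R^{N-1})$, with $C$ independent of $\Gamma$.
\end{lem}

\begin{proof}
We may assume that the norm of $\Gamma$ on the right is $1$. Write $v:=\chi\cdot(\Gamma\circ b)$.

If $\cE=C^\omega$, then \eqref{nonlip} holds. Apply Theorem \ref{density} with this modulus and with $p=q=\infty$. Since $\min\{r,1\}\le\omega(r)/\omega(1)$, we get
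\[ |v(x)-v(y)|\le C\big(\min\{|x-y|,1\}+|b(x)-b(y)|\big)\le C\omega(|x-y|). \]

If $\cE$ is a Besov space, then by (B2) it suffices to treat $\cE=B^1_{p,q}$ with $q>\min\{p,2\}$. Apply Theorem \ref{density} with these exponents and with $\omega(r)=r^{3/4}$. Expand $(y,\eta)\mapsto\chi(y)\Gamma(\eta)$ to first order at $(x,b(x))$. For $|h|\le1$ this gives
\[ |\Delta_h^2v(x)|\le C\Big(|\Delta_h^2b(x)|+|h|^2+\sum_\pm|b(x\pm h)-b(x)|^2\Big)\le C\big(|\Delta_h^2b(x)|+|h|^{3/2}\big). \]
The left side vanishes outside a fixed bounded set, and $b$ is periodic. Hence, for $r\le1$,
\[ \frac1r\sup_{|h|\le r}\|\Delta_h^2v\|_{L^p(\R^N)}\le\frac Cr\sup_{|h|\le r}\|\Delta_h^2b\|_{L^p(Q)}+C\sqrt r . \]
The claim follows from (B1).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Condition (iii) implies (ii), by (B3) and because Lipschitz functions lie in $W^{1,\infty}_{loc}$. Condition (ii) implies (i) by Theorem \ref{sufficient}(a).

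Suppose that (iii) fails, and take $b$ from Lemma \ref{composition}. Both integrands in \eqref{examples} have the form $g(\xi'+\xi_Nb(x))$, where $g\ge0$ is smooth, convex and vanishes exactly at $0$. So (H1) holds. Applying Lemma \ref{composition} to $\Gamma(\eta):=g(\xi'+\xi_N\eta)$ gives (H2). By Theorem \ref{relaxation}, $\cF\equiv0$. On the other hand, $u(x):=x_1$ has $X_bu=e_1$, so $F[u]=g(e_1)|\Om|>0$. Thus (i) fails.
\end{proof}

We close by showing that, below the threshold of Theorem \ref{main}, the geometric hypothesis in Theorem \ref{sufficient}(b) cannot be weakened. First, every nonnegative convex function which violates it leads to a counterexample.

\begin{cor}\label{geometric}
Suppose that the conditions of Theorem \ref{main} fail for $\cE$, and let $g:\R^N\to[0,\infty)$ be convex. The following are equivalent:
\begin{itemize}
\item[(i)] $u\mapsto\int_\Om g(M(x)\nabla u)\,dx$ is lower semicontinuous for every continuous field $M$ of invertible matrices whose entries are locally in $\cE$;
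\item[(ii)] either $g$ is constant, or there is no line on which $g$ is constant.
\end{itemize}
If (ii) fails, a counterexample $M$ can be found arbitrarily close to the identity in the uniform norm.
\end{cor}

\begin{proof}
Condition (ii) is preserved under composition with invertible matrices, so it implies (i) by Theorem \ref{sufficient}(b).

Suppose that $g$ is nonconstant, but constant on some line. The space $\cE$ is invariant under rotations, so we may assume that this line is parallel to the last coordinate axis. By convexity, $g$ is constant on every parallel line. Hence $g(\xi)=g_0(\xi')$ with $g_0$ nonconstant. Take $b$ from Lemma \ref{composition} and set
\[ M(x)\xi:=(\xi'+\xi_Nb(x),\,\xi_N). \]
Then $M$ is invertible, $\|M-I\|_\infty\le\eps$, and $g(M\nabla u)=g_0(X_bu)$. Choose $\eta$ with $g_0(\eta)>\inf g_0$ and let $u(x):=\eta\cdot x'$. By Theorem \ref{relaxation},
\[ \cF[u]=|\Om|\inf g_0<|\Om|\,g_0(\eta)=F[u].\qedhere \]
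\end{proof}

Second, the exceptional null set in Theorem \ref{sufficient}(b) cannot be replaced by any compact set of positive measure, even a nowhere dense one.

\begin{cor}\label{degenerate}
Suppose that the conditions of Theorem \ref{main} fail for $\cE$, and let $K\subset\Om$ be compact with $|K|>0$. There is an integrand $f$ satisfying (H1) and (H2), quadratic in $\xi$ and positive definite for every $x\notin K$, such that $F$ is not lower semicontinuous.
\end{cor}

\begin{proof}
Take $b$ from Lemma \ref{composition}, and let $u(x):=x_1$ and $U_n:=\{x\in\Om:\operatorname{dist}(x,K)<1/n\}$. Apply Theorem \ref{density} in $U_n$ with $V=0$. This gives $u_n\in u+C_c^\infty(U_n)$ with
\[ \|u_n-u\|_\infty\le\frac1n,\qquad\int_{U_n}|X_bu_n|^2\,dx\le\frac1n . \]
Choose nonnegative $d_k\in C_c^\infty(\R^N\setminus K)$ whose positivity sets cover $\R^N\setminus K$. Each $\partial_Nu_n$ vanishes outside $U_n$, and the support of $d_k$ meets only finitely many $U_n$. We may therefore choose $\delta_k>0$ such that
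\[ \delta_k\|d_k\|_{C^k}\le2^{-k},\qquad\delta_k\int_\Om d_k\,|\partial_Nu_n|^2\,dx\le\frac{2^{-k}}n\quad\text{for all }n. \]
The function $d:=\sum_k\delta_kd_k$ is smooth and positive outside $K$. Hence
\[ f(x,\xi):=|\xi'+\xi_Nb(x)|^2+d(x)\,\xi_N^2 \]
satisfies (H1) and (H2), and it is positive definite for $x\notin K$. Finally,
\[ \limsup_{n\to\infty}F[u_n]\le\lim_{n\to\infty}\Big(|\Om\setminus U_n|+\frac2n\Big)=|\Om\setminus K|<|\Om|=F[u].\qedhere \]
\end{proof}

\end{document}
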